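\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\CP}{\mathbf{CP}{}^{2}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SxS}{S^2\times S^2}
\newcommand{\x}{\times}
\newcommand{\g}{\gamma}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\cs}{\mathbin{\natural}}
\newcommand{\wt}{\widetilde}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Reverse engineering 4-manifolds in both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a step to the reverse engineering procedure of Fintushel, Park and Stern. It collapses the fundamental group of a surgered surface bundle and preserves gauge theoretic invariants for both orientations. For each even $k\ge6$ we obtain infinitely many smooth structures on $(S^1\x L(4,1))\#k(\SxS)$ whose real Seiberg-Witten invariants are nonzero for both orientations. In these manifolds no nonzero mod $2$ homology class is represented by an embedded $2$-sphere, smooth or piecewise linear.
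\end{abstract}
\maketitle

\section{Introduction}

In this paper we construct closed smooth $4$-manifolds with abelian fundamental group which split off many copies of $\SxS$ topologically, yet have nontrivial gauge theoretic invariants for each of their two orientations. For every even $k\ge6$ we find infinitely many such smooth structures on
\[ M_k=(S^1\x L(4,1))\,\#\,k(\SxS). \]
In none of them is a nonzero class in $H_2(M_k;\Z/2)$ represented by an embedded sphere. This holds for every self-intersection number, and also for piecewise linear (PL) spheres, which may have knotted singular points. Obstructions to PL spheres in $4$-manifolds with boundary were found in \cite{LL,HP}.

Reverse engineering \cite{FPS} starts from a symplectic model and tries to kill its fundamental group by Luttinger surgeries. The model for $\SxS$ proposed in \cite{FPS}, a product of two genus $2$ surfaces, is symplectic for both orientations, and so are the surgered manifolds. Baykur \cite{B1} has shown that they remain aspherical. Small exotic manifolds of signature zero have now been obtained in other ways \cite{B2,P}, by constructions which supply a symplectic form for one orientation only. Manifolds with invariants for both orientations were studied by Kotschick \cite{Ko}. Yasui \cite{Y} showed that a simply connected one with $b^\pm\equiv3\pmod 4$ and odd Seiberg-Witten invariants would have no handle decomposition without $1$-handles. We know of no earlier example with $b^\pm>1$ and positive euler number whose fundamental group is good in the sense of topological surgery.

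Our procedure has three steps. First we choose a surface bundle over a nonorientable surface, whose double cover is symplectic for both orientations. Next we perform Luttinger surgeries which make the fundamental group collapse as soon as one more relation $\g^4=1$ is imposed. Finally we impose this relation by a circle sum with $S^1\x L(4,1)$. The last step is invisible, for either orientation, to the real (or $\mathrm{Pin}^-(2)$) Seiberg-Witten equations of \cite{TW,N1}. The use of torsion in a circle sum to destroy a fundamental group goes back to Cappell and Shaneson \cite{CS}. Miyazawa \cite{Mi} combined a relation of this kind with the real Seiberg-Witten degree to find exotic projective planes in $S^4$.

We prove the general theorem in \S2, together with its consequences for spheres and handles. In \S3 we construct the examples and determine their homeomorphism type. We do not obtain simply connected examples, and in \S4 we explain where the method stops.

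\section{Reverse Engineering with a Circle Sum}

A \emph{twisted manifold} will be a closed connected oriented smooth $4$-manifold $X$ together with a connected double cover $\wt X$. We write $\iota$ for the covering involution and $\ell$ for the associated local system. Thus $H_*(X;\R_\ell)$ is the $(-1)$-eigenspace of $\iota$ on $H_*(\wt X;\R)$, and we write $b^1_\ell$ and $b^\pm_\ell$ for the corresponding betti numbers. A sphere $S$ in $X$, with lift $\wt S$, has the \emph{twisted class} $[\wt S]-\iota_*[\wt S]\in H_2(X;\R_\ell)$. A \emph{twisted symplectic form} is a symplectic form $\omega$ on $\wt X$ with $\iota^*\omega=-\omega$.

Call a loop \emph{odd} if it does not lift to a loop in $\wt X$. Given embedded odd loops in twisted manifolds $X_1$ and $X_2$, remove their tubular neighborhoods and identify the two copies of $S^1\x S^2$ by an orientation-reversing bundle map. The result is a twisted manifold, the \emph{circle sum} $X_1\cs X_2$. The homology of $S^1\x S^2$ and of $S^1\x D^3$ with coefficients in $\R_\ell$ vanishes, so
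\begin{equation}\label{MV}
H_*(X_1\cs X_2;\R_\ell)=H_*(X_1;\R_\ell)\oplus H_*(X_2;\R_\ell),
\end{equation}
and this splitting respects intersection forms.

Put $L=L(4,1)$ and $R=S^1\x L$, with double cover $S^1\x\mathbf{RP}^3$. Circle sums with $R$ will always be taken along a loop in a copy of $L$ which generates $\pi_1(L)$.

\begin{thm}\label{main}
Let $Z$ be a twisted manifold with twisted symplectic forms inducing each orientation, and suppose that $\eu(Z)\pm\sign(Z)$ are positive multiples of $4$. Let $\g$ be an odd loop such that $\pi_1(Z)/\nc{\g^4}\cong\Z/4$, and form $X=Z\cs R$ along $\g$. Then $\pi_1(X)\cong\Z\x\Z/4$. Each twisted symplectic form $\omega$ on $Z$ determines a real structure $\fs_\omega$ on $X$, for the orientation given by $\omega$, with $\deg(X,\fs_\omega)=2$.
\end{thm}

Real structures and their degrees are defined below. The following consequences make no reference to them.

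\begin{cor}\label{spheres}
Let $X$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] Every PL embedded $2$-sphere in $X$ has twisted class zero.
\item[(b)] For no $n$ does $X\#n\CP$ or $X\#n\CPb$ have an $S^2$-bundle over $S^2$ as a smooth connected summand.
\item[(c)] Cut $X$ along a copy of $L$ in $R$ to obtain a cobordism $W$ from $L$ to $L$. Both inclusions $L\to W$ induce isomorphisms on $\pi_1$, but every handle decomposition of $W$ relative to either end has $1$-handles.
\end{enumerate}
\end{cor}

We recall what we need of real Seiberg-Witten theory; see \cite{N1,Mi,Bar}. A \emph{real structure} $\fs$ on a twisted manifold $X$ is a $spin^c$ structure on $\wt X$ with an antilinear involution of the spinor bundles which covers $\iota$ and commutes with Clifford multiplication. For example, an almost complex structure reversed by $\iota$ determines one, the involution being $\alpha\mapsto\overline{\iota^*\alpha}$ on $\Lambda^{0,*}$. Two real structures differ by an element of $H^2(X;\Z_\ell)$. This group vanishes for $S^1\x S^2$, so real structures $\fs_i$ on $X_i$ can be glued to a real structure $\fs_1\cs\fs_2$ on $X_1\cs X_2$.

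The real equations are the Seiberg-Witten equations on $\wt X$ for invariant connections and spinors. Assume that $b^1_\ell=0$. The invariant gauge transformations are then $\pm e^{if}$ with $\iota^*f=-f$, and we divide only by the identity component, which acts freely. The linearized equations have \emph{index} $d-b^+_\ell$, where
\[ d=\tfrac18\bigl(c_1(\fs)^2-\sign(\wt X)\bigr) \]
is the real index of the Dirac operator on invariant spinors. When $d=b^+_\ell$, the finite dimensional approximation \cite{BF} of the equations is a map between spheres of equal dimension. We write $\deg(X,\fs)$ for the absolute value of its degree. It is independent of the invariant metric and perturbation. If all solutions are regular, it is the absolute value of their signed count. By the usual a priori estimates, only finitely many classes $c_1(\fs)$ come from real structures of index zero and nonzero degree.

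\begin{lem}\label{psc}
Suppose that $X$ has positive scalar curvature, that $b^1_\ell=b^+_\ell=0$, and that $\fs$ has index zero. Then $\deg(X,\fs)=1$.
\end{lem}

\begin{proof}
By the Weitzenb\"ock formula, a solution of the unperturbed equations has zero spinor. The hypothesis on betti numbers leaves exactly one solution. Its Dirac operator has no kernel, by the same formula, and has index zero. Hence the solution is regular.
\end{proof}

We use this for two manifolds. The first is $R$, the quotient of the nonzero quaternions by left multiplication by $2$ and by $i$. Left multiplication by $j$ gives an almost complex structure on $\wt R$ which is reversed by $\iota=i$. Since $\iota$ is homotopic to the identity, $H_*(R;\R_\ell)=0$, and the index is zero. Reflection in the circle factor shows that $R$ has a real structure of degree $1$ for each orientation.

The second is $P=(S^1\x S^3)\#\CPb$, the blowup at one point of $(\mathbf C^2\smallsetminus0)/(z\sim2\bar z)$. Here $\wt P$ is a complex surface with $b^+=0$ and $c_1^2=\sign=-2$, and $\iota$ is antiholomorphic, so the lemma again applies. Note that $X\cs P=X\#\CPb$.

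The next lemma is the real form of Taubes' theorem (cf.\ \cite{N2}).

\begin{lem}\label{taubes}
Let $\fs$ be the real structure determined by a twisted symplectic form $\omega$ on $Z$. If $b^1_\ell=0$ and $b^+_\ell$ is even, then $\fs$ has index zero and $\deg(Z,\fs)=2$.
\end{lem}

\begin{proof}
Choose an invariant metric compatible with $\omega$. Taubes \cite{T} showed that the equations on $\wt Z$, perturbed using a large multiple of $\omega$, have exactly one solution $(A_0,u_0)$ up to gauge, and that it is nondegenerate. Here $u_0$ is a constant section of $\Lambda^{0,0}$. The perturbation and the solution are invariant. Since $u_0$ vanishes nowhere, a gauge transformation taking this solution to an invariant one is itself invariant. So the real equations have the two solutions $(A_0,\pm u_0)$.

At each of them the linearization is the invariant part of an isomorphism. Hence both are regular, and $d=b^+_\ell$. The gauge transformation $-1$ interchanges them and acts on orientations by $(-1)^d=1$, so they have the same sign.
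\end{proof}

\begin{lem}\label{product}
For $i=1,2$, let $X_i$ have $b^1_\ell=0$ and let $\fs_i$ have index zero. Suppose that each $X_i$ either has $b^+_\ell>0$ or is as in Lemma~\ref{psc}. Then
\[ \deg(X_1\cs X_2,\fs_1\cs\fs_2)=\deg(X_1,\fs_1)\deg(X_2,\fs_2). \]
\end{lem}

\begin{proof}(cf.\ the gluing theorem in \cite{Mi})
The neck $V=S^1\x S^2$ has positive scalar curvature, and $H^*(V;\R_\ell)=0$. The real equations on $V$ therefore have a single solution, its stabilizer in the identity component of the gauge group is trivial, and the gauge-fixed linearization there is invertible. The Chern-Simons-Dirac functional is real valued, so finite energy solutions on $\R\x V$ are constant.

Let $X_i^\circ$ be the complement of the odd loop in $X_i$, with a cylindrical end. By the last paragraph, its moduli space $\mathcal M_i$ of finite energy solutions is compact. The index on $S^1\x D^3$ is zero, because this manifold has an orientation-reversing diffeomorphism and its double has index zero. So the index on $X_i^\circ$ is zero too.

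If $b^+_\ell(X_i)>0$, a generic compactly supported perturbation excludes reducibles and makes $\mathcal M_i$ regular. Otherwise give $X_i^\circ$ positive scalar curvature, which is possible because the loop has codimension three \cite{GL}. Then $\mathcal M_i$ is one regular point, as in Lemma~\ref{psc}. The same holds for $S^1\x D^3$ with a cylindrical end. Let $n_i$ be the signed count of $\mathcal M_i$.

We are now gluing regular solutions along an isolated nondegenerate limit, and the standard gluing theorem \cite{D,Fr} applies. For a long neck, the moduli space of $X_1\cs X_2$ is regular and equals $\mathcal M_1\x\mathcal M_2$, with the product orientation up to an overall sign. Thus its degree is $|n_1n_2|$. Gluing $X_i^\circ$ to $S^1\x D^3$ instead gives $\deg(X_i,\fs_i)=|n_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\g$ is odd, it generates $Q=\pi_1(Z)/\nc{\g^4}$. The circle sum identifies $\g$ with a generator of $\pi_1(L)$. By van Kampen's theorem,
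\[ \pi_1(X)=Q*_{\Z/4}(\Z\x\Z/4)=\Z\x\Z/4. \]
Hence $b^1_\ell(X)=0$, and $b^1_\ell(Z)=0$ by \eqref{MV}. Euler number and signature are multiplicative in covers, so $b^\pm_\ell(Z)=\frac12(\eu(Z)\pm\sign(Z))$. These numbers are positive and even. Define $\fs_\omega$ by gluing the real structure of $\omega$ to the one on $R$ for the matching orientation. Lemmas~\ref{psc}--\ref{product} give $\deg(X,\fs_\omega)=2$.
\end{proof}

For the corollary we need a vanishing theorem. Its proof adapts an argument of Fintushel and Stern \cite{FS1}.

\begin{lem}\label{vanish}
Suppose that $X$ has $b^1_\ell=0$, $b^+_\ell>0$, and a real structure of nonzero degree. Then every smoothly embedded sphere $S\subset X$ with trivial normal bundle has twisted class zero.
\end{lem}

\begin{proof}
By Lemma~\ref{product}, $X\#\CPb$ has a real structure of nonzero degree. Let $c$ be the Poincar\'e dual of its first Chern class. Let $s$ and $e$ be the twisted classes of $S$ and of the exceptional sphere $E$. Tubing $n$ parallel copies of $S$ to $E$ gives an embedded sphere $E_n$ of square $-1$ and twisted class $e+ns$.

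Reflection in $E_n$ is realized by a diffeomorphism supported near $E_n$. Its lift carries $c$ to
\[ c+2\,(c\cdot\wt E_n)\,(e+ns). \]
The number $c\cdot\wt E_n$ is odd because $c$ is characteristic. If $s\ne0$, these classes are all distinct. They all come from real structures of nonzero degree, which contradicts finiteness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spheres}]
Parts (a) and (c) use the doubling trick of \cite{Y}.

(a) Let $S$ be a PL sphere. Join its singular points by an arc in $S$, and let $B$ be a regular neighborhood of the arc. The part of $S$ outside the ball $B$ is a locally flat disk $D$, which we may take to be smooth. Attach a $1$-handle to $B$ in the complement of $D$ so as to obtain a tubular neighborhood of an odd loop. The double of the complement of this neighborhood is a circle sum $X\cs\overline X$. By Theorem~\ref{main} and Lemma~\ref{product} it has a real structure of degree $4$.

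The double of $D$ is a smooth sphere, and its self-intersection vanishes by symmetry. Under \eqref{MV}, the first component of its twisted class is the twisted class of $S$. Now apply Lemma~\ref{vanish}.

(b) Both $X\#n\CPb$ and $\overline X\#n\CPb$ have real structures of degree $2$. The fiber of an $S^2$-bundle summand meets a section once, so its twisted class is nonzero. This contradicts Lemma~\ref{vanish}.

(c) The statement about $\pi_1$ follows as in Theorem~\ref{main}. If there are no $1$-handles, then the cores of the $2$-handles span $H_2(W,L;\R_\ell)\cong H_2(Z;\R_\ell)\ne0$. Some core therefore doubles to a sphere of square zero and nonzero twisted class in the double of $W$. But this double is $Z\cs R\cs\overline Z$, which has a real structure of degree $4$.
\end{proof}

\section{Fake $(S^1\x L)\#k(\SxS)$'s}

Write a genus $2$ surface as a union of two punctured tori, $\Sigma=H_1\cup H_2$, with a basepoint $y$ on their common boundary. The group $\pi_1(H_j,y)$ is free on generators $a_j,b_j$, and the boundary is $[a_j,b_j]=a_jb_ja_j^{-1}b_j^{-1}$. In the interior of $H_j$ choose disjoint curves $a_j',a_j''$ parallel to $a_j$, and a curve $b_j'$ parallel to $b_j$ which meets each of them once.

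The automorphism
\[ \phi(a_j)=b_j,\qquad \phi(b_j)=a_jb_j \]
inverts $[a_j,b_j]$. It is therefore induced by an orientation-reversing diffeomorphism $\phi$ of $\Sigma$ which preserves each $H_j$ and is a reflection near $y$. Let $\tau_1,\tau_2,\tau_3$ be Dehn twists along further parallel copies of $a_1',a_2',b_2'$, with signs chosen so that
\[ \tau_1(b_1)=b_1a_1,\qquad \tau_2(b_2)=b_2a_2,\qquad \tau_3(a_2)=a_2b_2. \]
Each twist fixes the other generators. By Moser's theorem we may assume that the $\tau_i$ preserve an area form $\omega_\Sigma$ and that $\phi^*\omega_\Sigma=-\omega_\Sigma$.

Fix $h\ge3$ and put $k=2h$. Let $N$ be the nonorientable surface obtained from a polygon with boundary word
\[ \g\nu\g^{-1}\nu\,[c_1,d_1]\cdots[c_h,d_h]. \]
Of these generators only $\g$ reverses orientation. Our model $Y$ is the flat $\Sigma$-bundle over $N$ with holonomy $\rho(\g)=\phi$, with $\rho(d_i)=\tau_i$ for $i=1,2,3$, and with trivial holonomy along the other generators. It is the union of subbundles $Y_1$ and $Y_2$ with fibers $H_1$ and $H_2$. The point $y$ gives a section, and we regard the loops of $N$ as lying in it.

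The manifold $Y$ is orientable, and the orientation cover of $N$ makes it a twisted manifold. If $\omega_N$ is an anti-invariant area form on that cover, then
\[ \omega_\pm=\omega_N\pm\omega_\Sigma \]
are twisted symplectic forms which induce opposite orientations. We have $\eu(Y)=4h$. Also $\sign(Y)=0$, since $\wt Y$ is a genus $2$ bundle \cite{Me}.

Arcs joining paired sides of the polygon give two-sided simple closed curves $\nu',c_i',d_i'$ which are freely homotopic to $\nu,c_i,d_i$. Each crosses exactly one of the generators, once: $\nu'$ crosses $\g$, $c_i'$ crosses $d_i$, and $d_i'$ crosses $c_i$. They are disjoint except that $c_i'$ meets $d_i'$ once.

Trivialize $Y$ over the polygon from its initial vertex. If $u'$ is one of these curves and $\alpha\subset\Sigma$ is a curve fixed by the holonomy around $u'$, we get a torus $u'\x\alpha$. The double cover is trivial over it. It is Lagrangian for both $\omega_+$ and $\omega_-$, with the product framing as Lagrangian framing in both cases. Luttinger surgery \cite{ADK} on it therefore preserves the existence of both twisted symplectic forms.

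Perform Luttinger surgery with coefficient $1$, along the first factor, on each of the disjoint tori
\begin{equation}\label{tori}
\begin{gathered}
\nu'\x a_2',\qquad c_1'\x a_2'',\qquad d_1'\x a_2',\\
c_i'\x a_1'',\qquad d_i'\x a_1'\qquad(2\le i\le h).
\end{gathered}
\end{equation}
Those in the first row lie in $Y_2$, and those in the second lie in $Y_1$. The surgeries leave untouched three disjoint pairs of Lagrangian tori
\begin{align*}
T_1&=d_1'\x a_1', & T_2&=d_2'\x a_2', & T_3&=d_3'\x b_2',\\
T_1^*&=c_1'\x b_1', & T_2^*&=c_2'\x b_2', & T_3^*&=c_3'\x a_2',
\end{align*}
where $T_i$ meets $T_i^*$ transversely in one point.

Finally, for $g\ge1$, perform knot surgery \cite{FS2} on $T_3$ with the $(2,2g+1)$ torus knot. That is, replace a neighborhood of $T_3$ by $S^1\x E_g$, where $E_g$ is the knot exterior, gluing the longitude of the knot to the meridian of $T_3$. Call the result $Z_g$. It has the same euler number and signature as $Y$.

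The homomorphism $\pi_1(N)\to\Z$ which sends $\g$ to $1$ and the other generators to $0$ vanishes on the boundaries of all the surgery regions. It thus defines $\epsilon:\pi_1(Z_g)\to\Z$, and $\epsilon$ mod $2$ makes $Z_g$ a twisted manifold in which $\g$ is odd.

\begin{lem}\label{group}
The map $\epsilon$ induces an isomorphism $\pi_1(Z_g)/\nc{\g^4}\cong\Z/4$.
\end{lem}

\begin{proof}
Let $Y^\circ$ be the complement in $Y$ of $T_3$ and the tori \eqref{tori}. Over a generator $u$ of $\pi_1(N)$, the subbundle $Y_j$ meets at most one of these tori. If it meets none, then
\begin{equation}\label{rel}
uxu^{-1}=\rho(u)(x)\qquad\text{for }x\in\pi_1(H_j)
\end{equation}
holds in $\pi_1(Y^\circ)$. This is the case for $(u,j)=(\g,1),\ (d_1,1),\ (d_2,2),\ (d_3,2)$.

If it meets one, choose $x$ so that the square swept out by carrying $x$ around $u$ crosses that torus once. Then $uxu^{-1}\rho(u)(x)^{-1}$ is conjugate to a meridian. Every removed torus arises in this way. So the meridian of each removed torus in $Y_j$ lies in the normal closure of $\pi_1(H_j)$.

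Now work in $Q=\pi_1(Z_g)/\nc{\g^4}$. The elements $x_n=\phi^n(a_1)$ satisfy $x_{n+2}=x_nx_{n+1}$, and
\[ x_0=a_1,\qquad x_1=b_1,\qquad x_3=b_1a_1b_1. \]
By \eqref{rel} for $(\g,1)$ we have $x_{n+4}=x_n$. So $x_5=x_3x_4$ reads $b_1=b_1a_1b_1a_1$, and $b_1=a_1^{-2}$. By \eqref{rel} for $(d_1,1)$, the element $d_1$ commutes with $a_1$, hence with $b_1$, while $d_1b_1d_1^{-1}=b_1a_1$. Therefore $a_1=b_1=1$.

It follows that the meridian of $d_i'\x a_1'$ is trivial for $i=2,3$, and so its surgery curve is trivial too. That curve is $d_i''\x\{p\}$, where $d_i''$ is a pushoff of $d_i'$ and $p\in a_1'$. Slide $p$ to $y$ in the connected surface $H_1\smallsetminus a_1''$, on which $\tau_i$ is the identity. This is a homotopy in $Y^\circ$ into the section, where the curve is freely homotopic to $d_i$. Thus $d_2=d_3=1$. Now \eqref{rel} for $(d_2,2)$ and $(d_3,2)$ gives $a_2=b_2=1$.

The fiber group and all the meridians are now trivial, so $\pi_1(Y^\circ)\to Q$ factors through $\pi_1(N)$. The surgeries \eqref{tori} then kill $\nu$ and every $c_i$ and $d_i$. The group $\pi_1(S^1\x E_g)$ is normally generated by its boundary subgroup, whose image in $Q$ is trivial. Hence $Q$ is generated by $\g$, and $\epsilon$ shows that its order is $4$.
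\end{proof}

\begin{lem}\label{forms}
The manifold $Z_g$ is spin, and it has twisted symplectic forms for both orientations. For each orientation there are two such forms whose first Chern classes differ by $4g$ times a nontorsion integral class.
\end{lem}

\begin{proof}
All the holonomies preserve the spin structure on $\Sigma$ whose quadratic form equals $1$ on the nonzero mod $2$ classes of each $H_j$. So $Y$ is spin away from one fiber, and $w_2(Y)$ is either zero or dual to the fiber. Along the section, $TY=TN\oplus\det TN\oplus\R$, which has $w_2=w_2(N)+w_1(N)^2=0$. Hence $Y$ is spin.

A spin structure extends over a Luttinger surgery if and only if it satisfies one parity condition on the surgery curve. Since $\nu,c_i,d_i$ are independent in $H_1(N;\Z/2)$, we can meet all these conditions by acting with $H^1(N;\Z/2)$. Knot surgery preserves the existence of a spin structure.

Near $T_3\cup T_3^*$ the double cover is trivial. The Thom class of $T_3^*$ is represented by a closed form $\eta$, supported there, which restricts to an area form on $T_3$. Adding a small multiple of $\eta$, of either sign, to either twisted form makes $T_3$ symplectic.

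The knot surgery is a fiber sum with $S^1\x F$, where $F$, the zero surgery on the knot, fibers over a circle with fiber of genus $g$. The symplectic forms $\pm\,ds\wedge d\theta\pm\omega_{\mathrm{fiber}}$ on $S^1\x F$ realize all four choices of orientation of the manifold and of the torus. So in all four cases the symplectic sum \cite{G} gives a twisted symplectic form on $Z_g$.

Fix the orientation of $Z_g$. The two forms for this orientation have the same Chern class outside the two lifts of $S^1\x E_g$. Their difference is thus dual to a combination of the lifts of a parallel copy of $T_3$. Let $G$ be the union of the punctured $T_3^*$ with a fiber surface of the knot; it meets this parallel copy once. By the adjunction formula, the value of the canonical class on a lift of $G$ differs from its old value on $T_3^*$ by $2g$ for one sign of $\eta$ and by $-2g$ for the other. Hence both coefficients are $\pm4g$.
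\end{proof}

Let $X_g=Z_g\cs R$, the sum being taken along $\g$.

\begin{thm}\label{examples}
Let $k\ge6$ be even. The manifolds $X_g$ are homeomorphic to $M_k=(S^1\x L)\#k(\SxS)$, and infinitely many of them are pairwise nondiffeomorphic. Each has a real structure of nonzero degree for both orientations. Every PL embedded $2$-sphere in $X_g$ is zero in $H_2(X_g;\Z/2)$.
\end{thm}

\begin{proof}
By Lemmas~\ref{group} and~\ref{forms}, Theorem~\ref{main} applies. It gives the statement about degrees and shows that $\pi=\pi_1(X_g)$ is $\Z\x\Z/4$.

We first find the stable type. The trace of the circle sum is a bordism over $B\pi$ from $Z_g\sqcup R$ to $X_g$. It is spin, because we can use $\epsilon$ to change the spin structure of $Z_g$ along $\g$. The map $Z_g\to B\pi$ factors through $S^1$, and $\Omega_4^{\mathrm{spin}}(S^1)\cong\Z$ is detected by the signature. So $X_g$ and $R$ represent the same class in $\Omega_4^{\mathrm{spin}}(B\pi)$. As $\eu(X_g)=2k=\eu(M_k)$, Kreck's theorem \cite{Kr} shows that $X_g\#r(\SxS)$ and $M_k\#r(\SxS)$ are diffeomorphic for some $r$.

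Next consider the three disjoint pairs of surfaces $(T_1,T_1^*)$, $(T_2,T_2^*)$ and $(T_3,G)$, where $T_3$ now denotes the parallel copy. The map $\epsilon$ vanishes on each surface, so by Lemma~\ref{group} they lift to the universal cover of $X_g$ and define elements of $\pi_2(X_g)$. In each pair the surfaces are embedded and meet once. The first has square zero and the second has even square. They therefore span three hyperbolic planes of the $\Z[\pi]$-valued intersection form. Since $\pi$ is good, the sphere embedding theorem \cite{FQ} gives a homeomorphism $X_g\cong X'\#3(\SxS)$ with $\pi_1(X')=\pi$.

We now use Khan's cancellation theorem \cite{Kh}. It concerns closed topological $4$-manifolds whose fundamental group has a free abelian subgroup of finite index and rank $n$. If two such manifolds become homeomorphic after summing each with $r$ copies of $\SxS$, then $n+2$ copies suffice. Apply this with $n=1$ to $X'$ and $M_{k-3}$. It follows that $X_g$ is homeomorphic to $M_k$.

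In particular, $\pi_2(X_g)$ is generated over $\Z[\pi]$ by the $2k$ standard spheres, on whose span the mod $2$ intersection form is nondegenerate. Suppose that a PL sphere $S$ is nonzero mod $2$. Then $S\cdot A$ is odd for some standard sphere $A$. Consequently $([\wt S]-\iota_*[\wt S])\cdot[\wt A]$ is odd, which contradicts Corollary~\ref{spheres}(a).

It remains to distinguish the $X_g$. For each orientation and each of the three connected double covers of $X_g$, take the first Chern classes, modulo torsion, of the real structures of nonzero degree. Let $\delta(X_g)$ be the largest divisibility of a nonzero difference of two classes in any one of these finite sets. This is a diffeomorphism invariant. By \eqref{MV}, Theorem~\ref{main} and Lemma~\ref{forms}, $\delta(X_g)\ge4g$. So the $X_g$ fall into infinitely many diffeomorphism types.
\end{proof}

\section{Smaller fundamental groups}

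We have not been able to remove the summand $S^1\x L$. The argument needs a twisted manifold which has an odd loop of finite order and has $b^+_\ell=b^-_\ell=0$, so that it contributes one reducible solution for each orientation. No manifold with finite fundamental group has this property, since then $b^+_\ell+b^-_\ell=\eu\ge2$.

One can make the cobordism $W$ of Corollary~\ref{spheres}(c) into a closed simply connected manifold, by passing to its universal cover and attaching two balls. The covering transformations then have isolated fixed points, and the degree tells us about the group action only. Whether a closed simply connected $4$-manifold with $b^\pm>1$ can have nonzero Seiberg-Witten invariants for both orientations is not decided here.

\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003).

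\bibitem[Bar]{Bar} D. Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg-Witten theory}, arXiv:2504.00281.

\bibitem[BF]{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: I}, Invent. Math. \textbf{155} (2004).

\bibitem[B1]{B1} R. \.I. Baykur, \emph{Exotic $S^2\times S^2$ candidates that are just fake}, arXiv:2610.04634.

\bibitem[B2]{B2} R. \.I. Baykur, \emph{Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem[CS]{CS} S. Cappell and J. Shaneson, \emph{Some new four-manifolds}, Ann. of Math. \textbf{104} (1976).

\bibitem[D]{D} S. K. Donaldson, \emph{Floer homology groups in Yang-Mills theory}, Cambridge Univ. Press, 2002.

\bibitem[FPS]{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem[FS1]{FS1} R. Fintushel and R. J. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995).

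\bibitem[FS2]{FS2} R. Fintushel and R. J. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998).

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem[Fr]{Fr} K. Fr{\o}yshov, \emph{Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. \textbf{15}, 2008.

\bibitem[G]{G} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

\bibitem[HP]{HP} K. Hayden and L. Piccirillo, \emph{The trace embedding lemma and spinelessness}, arXiv:1912.13021.

\bibitem[Kh]{Kh} Q. Khan, \emph{Cancellation for 4-manifolds with virtually abelian fundamental group}, Topology Appl. \textbf{220} (2017).

\bibitem[Ko]{Ko} D. Kotschick, \emph{Orientations and geometrisations of compact complex surfaces}, Bull. London Math. Soc. \textbf{29} (1997).

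\bibitem[Kr]{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999).

\bibitem[LL]{LL} A. Levine and T. Lidman, \emph{Simply connected, spineless 4-manifolds}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[Me]{Me} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973).

\bibitem[Mi]{Mi} J. Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[N1]{N1} N. Nakamura, \emph{$\mathrm{Pin}^-(2)$-monopole equations and intersection forms with local coefficients of four-manifolds}, Math. Ann. \textbf{357} (2013).

\bibitem[N2]{N2} N. Nakamura, \emph{Real structures and the $\mathrm{Pin}^-(2)$-monopole equations}, Internat. J. Math. \textbf{31} (2020).

\bibitem[P]{P} \emph{Exotic symplectic $S^2\times S^2$ and $\CP\#\CPb$ via pencils}, arXiv:2612.33972.

\bibitem[T]{T} C. H. Taubes, \emph{The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

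\bibitem[TW]{TW} G. Tian and S. Wang, \emph{Orientability and real Seiberg-Witten invariants}, Internat. J. Math. \textbf{20} (2009).

\bibitem[Y]{Y} K. Yasui, \emph{Geometrically simply connected 4-manifolds and stable cohomotopy Seiberg-Witten invariants}, Geom. Topol. \textbf{23} (2019).

\end{thebibliography}

\end{document}
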